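\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[A short proof of low degree approximation]{A short proof of the low degree approximation theorem for random polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Diatta and Lerario showed that the zero set on $S^n$ of a Kostlan polynomial of degree $d$ can, with overwhelming probability, be realized up to isotopy in degree $O(\sqrt{d\log d})$. We give a short elementary proof. A Chebyshev approximation of the covariance shows that the high degree part of the polynomial has small variance at each point, and one union bound over a net then gives the isotopy. The argument uses no spherical harmonics, no Sobolev norms and no geometry of the discriminant. It applies to every truncation degree and recovers the exponential rarefaction of rich topologies and of deep nests.
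\end{abstract}

\maketitle

\section{Introduction}

Random algebraic geometry asks what the real solutions of a typical equation look like. The early results, from Kac \cite{Kac} to Edelman and Kostlan \cite{EK}, count solutions. Later ones describe the components and the Betti numbers of random hypersurfaces \cite{GW,NS}.

The standard model is the \emph{Kostlan polynomial} of degree $d$ in the variables $x_0,\dots,x_n$:
\begin{equation}\label{eq:kostlan}
P(x)=\sum_{|\alpha|=d}\xi_\alpha\left(\frac{d!}{\alpha_0!\cdots\alpha_n!}\right)^{1/2}x^\alpha,
\end{equation}
where the $\xi_\alpha$ are independent standard gaussians. Write $p=P|_{S^n}$, and let $Z(f)$ denote the zero set of a function $f$ on $S^n$. Let $p|_L$ be the orthogonal projection of $p$, in $L^2(S^n)$, onto the restrictions of polynomials of degree at most $L$. Our purpose is to give a simpler proof of the following theorem of Diatta and Lerario \cite{DL}.

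\begin{thmA}[Low degree approximation]
Fix $n\geq1$ and $a>0$, and put $L=\sqrt{b\,d\log d}$ with $b=4a+5n+5$. For all large $d$, with probability at least $1-d^{-a}$, a smooth isotopy of $S^n$ carries $Z(p)$ onto $Z(p|_L)$. In particular the pairs $(S^n,Z(p))$ and $(S^n,Z(p|_L))$ are then diffeomorphic.
\end{thmA}

The freedom to choose $a$ is the meaning of ``overwhelming probability'' in \cite{DL}; see Proposition 6 there.\footnote{Statement numbers and formulas from \cite{DL} always refer to the arXiv version of December 2018.}

The proof has two steps. First, the covariance of $p$ is $(x\cdot y)^d$, and on $[-1,1]$ the monomial $t^d$ is within $2e^{-L^2/2d}$ of a polynomial of degree at most $L$. It follows that $r=p-p|_L$ has very small standard deviation, say at most $\varepsilon$, at each point (Proposition \ref{prop:variance}). Second, we look at $p$ and $r$ on a net whose mesh is this same $\varepsilon$. The net has about $\varepsilon^{-n}$ points. At each of them, the value and the $n$ derivatives of $p$ are all of size about $\varepsilon$ with probability only about $\varepsilon^{n+1}$. So, outside an event of probability about $\varepsilon$, no function on the segment from $p$ to $p-r$ has a singular zero (Proposition \ref{prop:net}). The only inequalities we quote for this are Bernstein's, for trigonometric polynomials, and Hoeffding's, for coin tossing.

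The proof in \cite{DL} deforms $p$ along the same segment, but needs much more to control it. It bounds $r$ using the exact weights of the Kostlan measure on spherical harmonics, their asymptotics, and a Sobolev inequality. (Approximation in Sobolev norms at degree $O(\sqrt{d\log d})$ was obtained earlier by Gichev \cite{Gi}, also from these weights.) It keeps $p$ away from singular polynomials using Raffalli's distance formula \cite{Ra}, the degree of the complex discriminant, and the bound on volumes of tubes around algebraic sets in \cite[Theorem 21.1]{BC}. The extensions to other singularities \cite{BKL} and to other varieties \cite{An} also go through the degree of the discriminant and the measure of its neighborhoods. None of this is used here.

Our tools are old. The approximation of $t^d$ is due to Newman and Rivlin \cite{NR}, and we follow the random walk proof in \cite[Chapter 3]{SV}. Truncating the Chebyshev series of a kernel is a classical way to bound its eigenvalues \cite{LR}. Bernstein's inequality has been used to bound random polynomials since \cite{SZ}. Playing $n+1$ conditions against $n$ parameters is the idea of Bulinskaya's lemma, made quantitative in \cite{NS,BG}, and nets are used in this way for condition numbers of polynomial systems in \cite{Ng,EPR}. These are the closest precedents of Proposition \ref{prop:net}. What we add is the observation that Theorem A needs only the variance of $r$ at one point, and that this variance can be bounded directly from the covariance of $p$.

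\subsection{Consequences}
For every $L\geq\sqrt d$, the probability that $Z(p)$ and $Z(p|_L)$ are not isotopic is at most
\[
C(n)\,d^{\frac{5n}{4}+1}\left(\frac{L^2}{d}\right)^{\frac{n+1}{2}}e^{-\frac{L^2}{4d}}
\]
(Theorem \ref{thm:general}). This is exponentially small when $L$ is proportional to $d$, and the two rarefaction theorems of \cite{DL} follow (Section \ref{sec:applications}).

\begin{remark}
Theorem \ref{thm:general} also implies the general quantitative bound \cite[Theorem 5]{DL}, once the factor $e^{-L^2/d}$ printed there is corrected to $e^{-L^2/2d}$. The correction is necessary, and it does not affect Theorem A. We explain this in the Appendix, which is not needed elsewhere.
\end{remark}

\section{Polynomials on the sphere and nets}

Throughout, $n\geq 1$ and $d\geq2$, and $C$ denotes a positive constant that depends only on $n$ and may change from line to line. On $S^n$ we use the geodesic distance, the uniform probability measure and the spherical gradient $\nabla$. We write $|\cdot|$ for the euclidean norm, $\|F\|_\infty=\max_{S^n}|F|$, and $\|f\|_{C^1}=\|f\|_\infty+\|\nabla f\|_\infty$.

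Let $W_L$ be the space of restrictions to $S^n$ of real polynomials of degree at most $L$. Since $x_0^2=1-x_1^2-\dots-x_n^2$ on the sphere, $W_d$ is spanned by monomials of degree at most one in $x_0$. Hence
\begin{equation}\label{eq:dim}
\dim W_d\leq 2(d+1)^n.
\end{equation}

An \emph{$\varepsilon$-net} is a set $X\subset S^n$ such that every point of $S^n$ is within distance $\varepsilon$ of a point of $X$. For $0<\varepsilon\leq1$ there is one with at most $C\varepsilon^{-n}$ points: take a maximal $\varepsilon$-separated set, and note that the open caps of radius $\varepsilon/2$ around its points are disjoint.

\begin{prop}\label{prop:bernstein}
Let $F:S^n\to\R^k$ have components in $W_D$. Then $F$ is Lipschitz with constant $D\|F\|_\infty$. If $X$ is an $\varepsilon$-net and $D\varepsilon\leq\frac12$, then $\|F\|_\infty\leq2\sup_X|F|$.
\end{prop}

\begin{proof}
Bernstein's inequality \cite[Chapter X]{Zy} says that $\max|T'|\leq D\max|T|$ for every trigonometric polynomial $T$ of degree at most $D$. Apply it to $v\cdot F$ along great circles, for all unit vectors $v\in\R^k$. This gives the first claim, and therefore $\|F\|_\infty\leq\sup_X|F|+D\varepsilon\|F\|_\infty$, which gives the second.
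\end{proof}

\section{Gaussian vectors and random polynomials}

A standard gaussian vector $\gamma\in\R^k$ satisfies, for every $s>0$,
\begin{equation}\label{eq:gauss}
\PP\{|\gamma|>s\}\leq2^{k/2}e^{-s^2/4}\qquad\text{and}\qquad\PP\{|\gamma|\leq s\}\leq s^k.
\end{equation}
The first bound holds because $\EE e^{|\gamma|^2/4}=2^{k/2}$, and the second because each coordinate has density at most $\frac12$.

By \eqref{eq:kostlan} and the multinomial theorem,
\begin{equation}\label{eq:cov}
\EE\,p(x)p(y)=(x\cdot y)^d.
\end{equation}
In particular the law of $p$ is invariant under $O(n+1)$.

We record the value and the gradient of a smooth function $f:S^n\to\R$ in one vector of $\R^{n+1}$:
\[
Jf(x)=f(x)\,x+\frac{\nabla f(x)}{\sqrt d},\qquad\text{so that}\qquad|Jf|^2=f^2+\frac{|\nabla f|^2}{d}.
\]
For the Kostlan polynomial this map has two properties.
\begin{itemize}
\item[(i)] \emph{The components of $Jp$ lie in $W_{d+1}$.} Indeed, by Euler's identity the components of $\nabla p$ are $\partial_iP-d\,x_iP$.
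\item[(ii)] \emph{For each $x$, the vector $Jp(x)$ is a standard gaussian in $\R^{n+1}$.} At $e_0=(1,0,\dots,0)$ its coordinates are the variables $\xi_\alpha$ attached to $x_0^d,x_0^{d-1}x_1,\dots,x_0^{d-1}x_n$. The general case follows by invariance, since $Jp(ge_0)=g\,J(p\circ g)(e_0)$ for $g\in O(n+1)$.
\end{itemize}

\begin{prop}\label{prop:variance}
Let $L\geq0$ and $r=p-p|_L$. For every $x\in S^n$, the variable $r(x)$ is a centered gaussian and
\[
\EE\,r(x)^2\leq3(d+1)^{n/2}e^{-L^2/2d}.
\]
\end{prop}

\begin{proof}
The first claim holds because $r$ depends linearly on $p$. For the second we may assume $L<d$, since otherwise $r=0$.

Let $Y$ be a sum of $d$ independent uniform signs, so that $\cos^d\theta=\EE e^{iY\theta}=\EE\cos(Y\theta)$. In terms of the Chebyshev polynomials, defined by $T_\ell(\cos\theta)=\cos\ell\theta$, this reads $t^d=\EE\,T_{|Y|}(t)$. The polynomial $Q(t)=\EE\big[T_{|Y|}(t)\mathbf 1_{|Y|\leq L}\big]$ has degree at most $L$, and
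\begin{equation}\label{eq:NR}
|t^d-Q(t)|\leq\PP\{|Y|>L\}\leq2e^{-L^2/2d}\qquad\text{for }t\in[-1,1].
\end{equation}
The last step is Hoeffding's inequality \cite{Ho}.

Let $h_1,\dots,h_k$ be an orthonormal basis of the orthogonal complement of $W_L$ in $W_d$, so that $r=\sum_j\langle p,h_j\rangle_{L^2}h_j$. The function $H(x,y)=\sum_jh_j(x)h_j(y)$ has norm $\sqrt k$ in $L^2(S^n\times S^n)$. It is orthogonal to $Q(x\cdot y)$, because the latter lies in $W_L$ for each fixed $y$. By \eqref{eq:cov}, \eqref{eq:NR} and Cauchy--Schwarz,
\[
\EE\|r\|_{L^2}^2=\iint(x\cdot y)^dH=\iint\big((x\cdot y)^d-Q(x\cdot y)\big)H\leq2e^{-L^2/2d}\sqrt k.
\]
The projection onto $W_L$ commutes with $O(n+1)$, so the law of $r$ is invariant. Thus $\EE\,r(x)^2$ does not depend on $x$, and equals $\EE\|r\|^2_{L^2}$. We conclude by \eqref{eq:dim}.
\end{proof}

\section{Stability}

Put $m(f)=\min_{S^n}|Jf|$. The next statement is the usual isotopy lemma, with its usual proof.

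\begin{prop}\label{prop:isotopy}
If $f,r:S^n\to\R$ are smooth and $\|r\|_{C^1}<m(f)$, then a smooth isotopy of $S^n$ carries $Z(f)$ onto $Z(f-r)$.
\end{prop}

\begin{proof}
Let $f_t=f-tr$ for $t\in[0,1]$. Since $|Jf_t|\geq m(f)-\|r\|_{C^1}>0$, the function $w_t=f_t^2+|\nabla f_t|^2$ never vanishes. Let $\varphi_t$ be the flow of the time-dependent vector field $r\nabla f_t/w_t$. Along a trajectory, $u(t)=f_t(\varphi_t(x))$ satisfies
\[
u'=-r+\frac{r|\nabla f_t|^2}{w_t}=-\frac{rf_t}{w_t}\,u.
\]
This is a linear equation for $u$ with a continuous coefficient, so $u(0)=0$ if and only if $u(1)=0$.
\end{proof}

We now show that a perturbation with small pointwise variance is very likely to satisfy this hypothesis. It need not be independent of $p$.

\begin{prop}\label{prop:net}
Let $0<\varepsilon\leq\frac1{2(d+1)}$. Let $r$ be a random element of $W_d$, on the same probability space as $p$, such that each $r(x)$ is a centered gaussian of variance at most $\varepsilon^2$. Then
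\[
\PP\left\{\|r\|_{C^1}\geq\frac{m(p)}2\right\}\leq C\,d^{n+1}\,\varepsilon\left(\log\frac1\varepsilon\right)^{\frac{n+1}2}.
\]
\end{prop}

\begin{proof}
Put $D=d+1$ and define $s>1$ by $e^{-s^2/4}=\varepsilon^{n+1}$. Fix an $\varepsilon$-net $X$ with at most $C\varepsilon^{-n}$ points, and consider the event that
\begin{equation}\label{eq:event}
|r(x)|\leq s\varepsilon\quad\text{and}\quad6Ds\varepsilon<|Jp(x)|\leq s\qquad\text{for all }x\in X.
\end{equation}
By (ii), \eqref{eq:gauss} and the union bound, this event fails with probability at most
\[
C\varepsilon^{-n}\left(e^{-s^2/4}+(6Ds\varepsilon)^{n+1}\right)\leq C\,d^{n+1}s^{n+1}\varepsilon,
\]
which is the bound in the statement.

Suppose that \eqref{eq:event} holds. Proposition \ref{prop:bernstein} applied to $r$ gives $\|r\|_{C^1}\leq(1+d)\|r\|_\infty\leq2Ds\varepsilon$. By (i) it also applies to $Jp$, which is therefore $2Ds$-Lipschitz. Hence
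\[
m(p)>6Ds\varepsilon-2Ds\varepsilon\geq2\|r\|_{C^1}.\qedhere
\]
\end{proof}

\section{Low degree approximation}

\begin{thm}\label{thm:general}
Let $L\geq\sqrt d$ and $\lambda=L^2/d$. Outside an event of probability at most
\begin{equation}\label{eq:main}
C\,d^{\frac{5n}4+1}\lambda^{\frac{n+1}2}e^{-\lambda/4},
\end{equation}
we have $\|p-p|_L\|_{C^1}<m(p)/2$, and a smooth isotopy of $S^n$ carries $Z(p)$ onto $Z(p|_L)$.
\end{thm}

\begin{proof}
Put $\varepsilon=2(d+1)^{n/4}e^{-\lambda/4}$. If $\varepsilon>\frac1{2(d+1)}$, then \eqref{eq:main} exceeds $1$ for a suitable $C$ and there is nothing to prove. Otherwise, Proposition \ref{prop:variance} allows us to apply Proposition \ref{prop:net} to $r=p-p|_L$. Since $\log(1/\varepsilon)\leq\lambda/4$, we obtain \eqref{eq:main}. Proposition \ref{prop:isotopy} provides the isotopy.
\end{proof}

\begin{proof}[Proof of Theorem A]
For $\lambda=(4a+5n+5)\log d$, the bound \eqref{eq:main} equals $C\lambda^{\frac{n+1}2}d^{-a-\frac14}$. This is less than $d^{-a}$ for large $d$.
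\end{proof}

\begin{remark}
The space $W_L$ is spanned by the spherical harmonics of degree at most $L$, so $p|_L$ is the truncation used in \cite{DL}. It has the same parity as $p$, and so it is the restriction of a homogeneous polynomial of degree at most $L$. For the same reason the isotopy commutes with $x\mapsto-x$, and both theorems hold in $\R\mathrm P^n$ as well.
\end{remark}

\section{Applications to random topology}\label{sec:applications}

We recover \cite[Theorems 8 and 9]{DL}, following the deduction given there. Fix $\beta>0$, and let $L=\beta d$ and $q=p|_L$. By Theorem \ref{thm:general}, for large $d$ and outside an event of probability at most $e^{-\beta^2d/5}$, the function $q$ is nonzero and $(S^n,Z(p))$ is diffeomorphic to $(S^n,Z(q))$. So any topological type that cannot occur in degree $\beta d$ is exponentially rare.

\subsection{Large Betti numbers}
Write $b_*(Z)$ for the sum of the $\mathbb Z_2$-Betti numbers of $Z$.

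\begin{cor}
For every $\alpha>0$ there are $c_1,c_2>0$, depending on $\alpha$ and $n$, such that $\PP\{b_*(Z(p))\geq\alpha d^n\}\leq c_1e^{-c_2d}$.
\end{cor}

\begin{proof}
The zero set in $\R^n$ of a polynomial of degree $k\geq1$ has $b_*\leq k(2k-1)^{n-1}$ \cite{Mi}. Stereographic projection from a point where $q\neq0$ identifies $Z(q)$ with the zero set of a polynomial of degree at most $2L$. Thus $b_*(Z(q))\leq(4\beta d)^n$, and it suffices to choose $\beta$ with $(4\beta)^n<\alpha$.
\end{proof}

\subsection{Deep nests}
Let $n\geq2$ and fix a point of $S^n$, which almost surely is not on $Z(p)$. The \emph{inside} of a component of $Z(p)$ is the side that does not contain this point. A \emph{nest of depth $k$} is a sequence of $k$ components, each lying inside the previous one.

\begin{cor}
For every $\alpha>0$ there are $c_1,c_2>0$, depending on $\alpha$ and $n$, such that $Z(p)$ has a nest of depth at least $\alpha d$ with probability at most $c_1e^{-c_2d}$.
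\end{cor}

\begin{proof}
Transporting a nest of depth $k$ by the diffeomorphism, we find two points outside $Z(q)$ that are separated by each of $k$ components of $Z(q)$. On a great circle through these points, $q$ is a nonzero trigonometric polynomial of degree at most $L$ with at least $2k$ zeros. So $k\leq\beta d$, and it suffices to choose $\beta<\alpha$.
\end{proof}

\appendix
\section{Comparison with the original quantitative bound}

The Bombieri--Weyl norm $\|\cdot\|_{\mathrm{BW}}$ of a form written as in \eqref{eq:kostlan} is the euclidean norm of $(\xi_\alpha)$. Let $\delta(p)$ be the distance in this norm from $p$ to the forms of degree $d$ with a singular zero on $S^n$. Put $\lambda=L^2/d$ and
\[
\eta=\PP\left\{\|p-p|_L\|_{C^1}\geq\frac{\delta(p)}2\right\}.
\]
The corrected form of \cite[Theorem 5]{DL} is
\begin{equation}\label{eq:DL}
\eta\leq CB\sigma^2+\frac1\sigma\quad\text{for all }L,\sigma>1,\qquad\text{where }B=d^{\frac{5n}2+2}L^{2n-1}e^{-\lambda/2}.
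\end{equation}
It is printed with $e^{-\lambda}$ in place of $e^{-\lambda/2}$. The slip is in the proof of \cite[Proposition 2]{DL}, where the substitution $t=x^2/2$ should send the endpoint $L/\sqrt d$ to $L^2/2d$.

\begin{prop}\label{prop:compare}
For $L\geq\sqrt d$, the probability $\eta$ is bounded by \eqref{eq:main}. Moreover, \eqref{eq:DL} holds.
\end{prop}

\begin{proof}
By (ii), the matrix $A$ of the linear map $(\xi_\alpha)\mapsto Jp(x)$ satisfies $AA^T=I$, so it has norm one. If a form $f$ has a singular zero at $x$, then $|Jp(x)|=|J(p-f)(x)|\leq\|p-f\|_{\mathrm{BW}}$. Hence $m(p)\leq\delta(p)$, which is one half of Raffalli's formula \cite{Ra}. The first claim now follows from Theorem \ref{thm:general}.

Either $\eta\leq1/\sigma$ or $\eta\leq\eta^3\sigma^2$, so for \eqref{eq:DL} it is enough to show $\eta^3\leq CB$. If $\lambda<1$, this holds because $B\geq e^{-1/2}$. If $\lambda\geq1$, squaring \eqref{eq:main} gives $\eta^2\leq CB\lambda^{n+1}/L$, and it remains to check that $\eta\lambda^{n+1}\leq CL$. This is clear when $\lambda^{n+1}\leq L$. Otherwise $d\leq L^2\leq\lambda^{2n+2}$, and \eqref{eq:main} gives $\eta\lambda^{n+1}\leq C\lambda^Ce^{-\lambda/4}\leq C$.
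\end{proof}

The constant $\frac14$ in the exponent of \eqref{eq:main} cannot be increased in this bound for $\eta$.

\begin{prop}\label{prop:sharp}
If $n=1$ and $L=d^{2/3}$, then $\eta=e^{-(\frac14+o(1))\lambda}$ as $d\to\infty$.
\end{prop}

\begin{proof}
Here $\lambda=d^{1/3}$, so the upper bound follows from Proposition \ref{prop:compare}. For the lower bound, fix $c>\frac14$ and put $\tau=e^{-c\lambda}$ and $r=p-p|_L$. We have
\[
\eta\geq\PP\{\delta(p)\leq\tau\}-\PP\{\|r\|_\infty<\tau/2\}.
\]
It suffices to show that the first term is at least $\tau/C$ and that the second is $o(\tau)$.

Write $P(1,u/\sqrt d)=\xi_0+G(u)$ with $G(u)=\sum_{j=1}^d\kappa_j\xi_ju^j$. Here $\kappa_j^2=\binom djd^{-j}\leq1/j!$ and $\kappa_2\geq\frac12$. The variable $R=\sum_{j\neq0,2}\kappa_j|\xi_j|$ has mean at most $2$, so the event $\{R\leq4,\ \xi_2\geq9\}$ has probability at least $1/C$. On this event $G(\pm1)>0=G(0)$, so $\mu=\min_{[-1,1]}G$ is a critical value of $G$, and $-4\leq\mu\leq0$. Replacing $\xi_0$ by $-\mu$ creates a real multiple root, so $\delta(p)\leq|\xi_0+\mu|$. Since $\xi_0$ is independent of $G$, we get $\PP\{\delta(p)\leq\tau\}\geq\tau/C$.

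Let $a_\ell$ be the Fourier coefficient of $\cos\ell\theta$ in $p(\cos\theta,\sin\theta)$. For $\ell>L$ it is also a coefficient of $r$, so $|a_\ell|\leq2\|r\|_\infty$. By \eqref{eq:cov} and the identity $\cos^d\theta=\EE\cos(Y\theta)$, the $a_\ell$ are independent centered gaussians of variance $\PP\{|Y|=\ell\}$. By Stirling's formula this variance is $e^{-(\frac12+o(1))\lambda}$ when $\ell=L+O(1)$ and $d-\ell$ is even. Using the first $k$ such values $\ell>L$, with $k$ fixed, we obtain from \eqref{eq:gauss}
\[
\PP\{\|r\|_\infty<\tau/2\}\leq e^{-k(c-\frac14+o(1))\lambda}.
\]
This is $o(\tau)$ as soon as $k(c-\frac14)>c$.
\end{proof}

For these $n$ and $L$, the bound printed with $e^{-\lambda}$, taken at $\sigma=e^{\lambda/3}$, would give $\eta\leq e^{-(\frac13+o(1))\lambda}$. Proposition \ref{prop:sharp} shows that it cannot hold in that form.

\end{document}
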